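# Associativity of Fusion for Quantum Affine Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a simple complex Lie algebra and $U$ the corresponding untwisted quantum affine algebra with parameter $q$. For affine Lie algebras, fusion was made into a tensor structure in [KL]. In the quantum case the Knizhnik–Zamolodchikov equations are replaced by the difference equations of [FR]. Kazhdan and Soibelman [KS] defined the fusion $V\dot\otimes X$ of a module $V$ from the category $\mathcal O$ of a fixed level with a module $X$ from the category $\mathcal D$ of finite-dimensional modules. Their main theorem ([KS], 5.2.3) provides isomorphisms

$$(V\dot\otimes X)\dot\otimes Y\simeq V\dot\otimes(X\otimes Y)\tag{$*$}$$

which are functorial and satisfy the pentagon axiom, under two restrictions. The level enters through a number $p$ (see 2.3.1), and it is assumed that $|q|<1$ and $|p|<1$. It is also assumed that $X$ and $Y$ are in generic position: their $R$-matrix is regular and invertible at all points of $p^{\mathbb Z}$. The later papers [So] and [EM] also treat associativity as a meromorphic structure, and we know of no work deciding whether genericity is needed.

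In this paper we assume only that $q$ and $p$ are not roots of unity. The answer depends on the order $\ell$ of $q^2$ in the group $\mathbb C^*/p^{\mathbb Z}$. Let $\mathcal O^0\subset\mathcal O$ be the subcategory of modules which are locally finite over $U_q(\mathfrak g)$; it is the analog of the category studied in [KL]. We prove the following.

a) If $\ell=\infty$, there are isomorphisms $(*)$ for **all** $V,X,Y$, functorial in each variable and satisfying the pentagon axiom. For a given $q$ this covers all but countably many levels.

b) If $1<\ell<\infty$, then for every $\mathfrak g$ there are $V\in\mathcal O^0$ and $X,Y\in\mathcal D$ for which the two sides of $(*)$ are **not isomorphic**.

c) If $\ell=1$, statement a) holds on $\mathcal O^0$. Thus fusion makes $\mathcal O^0$ a module category over $\mathcal D$ **if and only if** $\ell=1$ or $\ell=\infty$ (Theorem 5.3.1).

d) For every $\ell$ and every pair $X,Y$, an isomorphism $(*)$ functorial in $V\in\mathcal O$ exists for all but **finitely many** values of the spectral parameter of $X$ (Section 3.3). The hypothesis of [KS] excludes entire orbits of $p^{\mathbb Z}$.

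One case remains open: for $\ell=1$ we do not decide whether $(*)$ always holds on the whole of $\mathcal O$. We do not assert the pentagon axiom in d), nor that the constraint in a) extends the one of [KS].

The constructions of Sections 3.1 and 3.2 follow [KS] and [KL]; we give proofs because our range of levels is larger. The convergence argument of [KS] is replaced by the algebraic results of §1. The counterexample of §4 rests on a resonance in the equation of [FR]. It was suggested by the non-semisimple tensor products of Weyl modules at roots of unity. In §5 we use parabolic induction, a standard tool for affine Lie algebras at irrational level, and Jantzen's determinant method [Ja]; compare [GK] for the classical vacuum module.

## §1. Families of functors

### 1.1 Specialization

**1.1.1** Put $A=\mathbb C[t]$. For an $A$-module $M$ and $a\in\mathbb C$ we write $M|_a=M/(t-a)M$. A *diagram* means a representation of a finite quiver.

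**1.1.2 Lemma.** *If two diagrams of finitely generated $A$-modules become isomorphic over $\mathbb C((t))$, then they are isomorphic over $\mathbb C(t)$, and their fibres at $a$ are isomorphic for all but finitely many $a$.*

*Proof.* The morphisms over $\mathbb C(t)$ form a finite-dimensional space $H$, and those over $\mathbb C((t))$ form $H\otimes\mathbb C((t))$. The product of the determinants of the components is therefore a nonzero polynomial on $H$. Since $\mathbb C(t)$ is infinite, $H$ contains an isomorphism. It is defined and invertible over $A[1/f]$ for some $f\ne0$. The lemma is proved.

### 1.2 From diagrams to functors

Let $\mathcal A$ be an essentially small category. The next lemma is a form of the compactness argument of [HM].

**1.2.1 Lemma.** *Let $\Psi,\Psi'$ be functors from $\mathcal A$ to finite-dimensional complex vector spaces. If they are isomorphic on every finite diagram in $\mathcal A$, they are isomorphic.*

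*Proof.* Consider families of isomorphisms $\phi_x:\Psi(x)\to\Psi'(x)$, indexed by a set $J$ of objects. Call such a family *good* if on every finite diagram there is an isomorphism agreeing with $\phi_x$ at its objects in $J$. The empty family is good, and by Zorn's lemma there is a maximal good family.

Suppose $y\notin J$. For a finite diagram containing $y$, the isomorphisms agreeing with the family form a torsor under an algebraic group. Their components at $y$ form a coset of the image of this group, hence a nonempty closed subset of $\mathrm{Isom}(\Psi(y),\Psi'(y))$. These subsets decrease as the diagram grows, so by noetherianity they have a common point. Adding it to the family contradicts maximality. So $J$ contains all objects. The lemma is proved.

**1.2.2 Proposition.** *Let $\mathcal F,\mathcal F'$ be functors from $\mathcal A$ to finitely generated $A$-modules which are isomorphic over $\mathbb C((t))$. Suppose that $\mathcal F|_a\simeq\Psi$ and $\mathcal F'|_a\simeq\Psi'$ for all $a$ in an infinite set. Then $\Psi\simeq\Psi'$.*

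*Proof.* Lemma 1.1.2 shows that $\Psi$ and $\Psi'$ are isomorphic on every finite diagram. Apply Lemma 1.2.1.

## §2. Quantum affine algebras

### 2.1 Notation

**2.1.1** Let $P$ be the weight lattice of $\mathfrak g$, $\theta$ the highest root and $\rho$ the half-sum of positive roots. The invariant form is normalized so that short roots (all roots, in the simply-laced case) have square length $2$. The simple affine roots are $\alpha_i$, $i\in I$, with $\alpha_0=\delta-\theta$. We put $(\delta,\cdot)=0$ and $2g=(\theta,\theta+2\rho)$. For $\nu=\sum\nu_i\alpha_i$ let $\bar\nu=\nu-\nu_0\delta$.

**2.1.2** Fix $q\in\mathbb C^*$, not a root of unity, and a value of $\log q$. The algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, $i\in I$. We use the conventions of [L], writing $K_i$ for $\widetilde K_i$:

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

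The antipode $S$ satisfies $S^2E_i=q^{-(\alpha_i,\alpha_i)}E_i$ and $S^2F_i=q^{(\alpha_i,\alpha_i)}F_i$. We have $U=U^-U^0U^+$, and $U^\pm_\nu$ denotes the component of weight $\pm\nu$. The Drinfeld pairing of $U^+$ with $U^-$ is nondegenerate at our $q$ by [T]. Hence these components have their generic dimensions, and the constructions of [L] used below specialize.

Let $\bar U=U_q(\mathfrak g)$ be generated by the generators with $i\ne0$. Let $U^\pm_{\ge n}$ be the span of the monomials of length $\ge n$, and put $U^\pm[k]=\bigoplus_{\nu_0=k}U^\pm_\nu$. Setting $E_0=0$ retracts the Hopf algebra $U^0U^+$ onto $U^0\bar U^+$. So by [R], $U^+[k]$ is a free left $\bar U^+$-module with a homogeneous basis, which is finite by the PBW character formula. The anti-involution $\tau$ exchanging $E_i$ with $F_i$ and fixing $K_i$ gives the corresponding statement for the right $\bar U^-$-module $U^-[k]$.

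**2.1.3** A *module of level* $c\in\mathbb C^*$ is a $U$-module $M=\bigoplus_{\lambda\in P}M_\lambda$ such that $K_\nu$ acts on $M_\lambda$ by $c^{\nu_0}q^{(\lambda,\nu)}$. Integrality of weights is also the standing assumption in [KS], 3.3.1. The category $\mathcal D$ consists of the finite-dimensional modules of level $1$. The module $M(a)$ is obtained from $M$ by replacing $E_0,F_0$ with $aE_0,a^{-1}F_0$.

For modules $M,N$ of inverse levels, $\langle M\otimes N\rangle$ denotes the space of coinvariants. It is the quotient of $M\otimes N$ by the relations

$$um\otimes n=m\otimes S(u)n,\qquad u\in U.\tag{1}$$

### 2.2 The $R$-matrix

**2.2.1** Let $\Theta=\sum_\nu\sum b^-\otimes b^+$, with $b^\pm\in U^\pm_\nu$, be the quasi-$R$-matrix ([L], 4.1.2). Let $M',M''$ have levels $c',c''$. For $m',m''$ of weights $\lambda',\lambda''$ put $\mathcal R(m'\otimes m'')=q^{-(\lambda',\lambda'')}\Theta(m''\otimes m')$. Then

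$$\mathcal R:M'\otimes M''\longrightarrow M''(c')\otimes M'(c'')\tag{2}$$

is a functorial isomorphism, provided each vector of $M'$ is killed by some $U^+_{\ge n}$, or each vector of $M''$ by some $U^-_{\ge n}$ ([L], 32.1; [KS], 2.3.7). Here $\Theta$ acts on the target.

For $X,Y\in\mathcal D$ the same formula gives

$$\mathcal R(t)(x\otimes y)=q^{-(\lambda',\lambda'')}\sum t^{\nu_0}\,b^-y\otimes b^+x .$$

This is a power series in $t$ with invertible constant term. It is an isomorphism $X(t)\otimes Y\to Y\otimes X(t)$ over $\mathbb C((t))$. Lemma 1.1.2 now gives the following.

**2.2.2 Lemma.** *The modules $X(t)\otimes Y$ and $Y\otimes X(t)$ are isomorphic over $\mathbb C(t)$, and the set*

$$\Sigma_{X,Y}=\{a\in\mathbb C^*\mid X(a)\otimes Y\not\simeq Y\otimes X(a)\}$$

*is finite.*

### 2.3 The Sugawara operator

**2.3.1** Fix a level $c$ and put

$$p=c^{-2}q^{-2g}.$$

From now on $p$ is not a root of unity, and $\ell\in\{1,2,\dots,\infty\}$ is the order of $q^2$ in $\mathbb C^*/p^{\mathbb Z}$.

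Let $\Omega=\sum S(b^-)b^+$. By [L], 6.1.1, we have $\Omega E_i=K_i^{-2}E_i\Omega$ and $\Omega F_i=F_iK_i^2\Omega$. If the sum is truncated at length $n$, these identities hold modulo $U^-_{\ge n}U^0U^+_{\ge n}$. Put $G(\lambda)=q^{(\lambda,\lambda+2\rho)}$, and let $T$ be the operator $G(\lambda)\Omega$ on vectors of weight $\lambda$. At level $c$ the identities become

$$TE_i=p^{\delta_{i0}}E_iT,\qquad TF_i=p^{-\delta_{i0}}F_iT.\tag{3}$$

## §3. Fusion

### 3.1 Completions

**3.1.1** A module is *smooth* if each of its vectors is killed by some $U^+_{\ge n}$. The category $\mathcal O$ consists of the finitely generated smooth modules of level $c$, and $\mathcal O^0$ of those which are locally $\bar U$-finite. Interchanging $U^+$ with $U^-$ and $c$ with $c^{-1}$ defines $\mathcal O^-$. We write $\mathbf V_\lambda\in\mathcal O$ for the Verma module of highest weight $\lambda$.

Any $V\in\mathcal O$ equals $U^-V^0$, where $V^0$ is finite-dimensional and stable under $U^0U^+$. Let $\mathcal E$ be the category of modules of level $c$ which are finitely generated over $U^-$. For $X\in\mathcal D$ the module $V\otimes X$ lies in $\mathcal E$, being generated by $V^0\otimes X$.

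**3.1.2** For $M\in\mathcal E$ put

$$M_{(n)}=U^-_{\ge n}M,\qquad Q_nM=M/M_{(n)},\qquad \widehat M=\varprojlim Q_nM.$$

Since $E_iM_{(n+1)}\subset M_{(n)}$, the algebra $U$ acts on $\widehat M$. By 2.3.1, $T$ acts on the finite-dimensional spaces $Q_nM$ and on $\widehat M$, and (3) holds.

A vector has *degree* $(\mu,\xi)\in P\times\mathbb C^*$ if it has weight $\mu$ and is killed by a power of $T-\xi$. The operator $E_i$ shifts degrees by $(\bar\alpha_i,p^{\delta_{i0}})$, and $F_i$ by the inverse. As $p$ is not a root of unity, these shifts are independent and define a partial order on degrees. A set of degrees is *bounded* if each of its members lies below one of finitely many fixed degrees. Let $M^\infty\subset\widehat M$ be the span of the vectors having a degree.

**3.1.3 Proposition.** *Let $M\in\mathcal E$.*

a) *$M^\infty$ lies in $\mathcal O$. Its degrees are bounded, its homogeneous components are finite-dimensional, and $Q_nM^\infty=Q_nM$ for all $n$.*

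b) *If $M\in\mathcal O$, then $M=M^\infty$.*

c) *If $M$ is locally $\bar U$-finite, so is $M^\infty$.*

*Proof.* a) The space $M_{(n)}/M_{(n+1)}$ is spanned by the vectors $F_{i_1}\cdots F_{i_n}m$, where $m$ runs over a finite set of weight vectors. If $m$ has weight $\lambda$, then $Tm\equiv G(\lambda)m$ modulo $M_{(1)}$. So the degree of this vector is $(\lambda,G(\lambda))$ lowered by $\alpha_{i_1}+\dots+\alpha_{i_n}$.

Hence the degrees form a bounded set, and each occurs for only finitely many $n$. The components of $Q_nM$ of a given degree therefore stabilize, and their limits are the components of $M^\infty$. By (3), $M^\infty$ is a submodule, and it is smooth by boundedness.

The monomials of length $n$ in the $F_i$ give an exact sequence $\bigoplus Q_NM\to Q_{N+n}M\to Q_nM\to0$. Taking its part of a given degree for large $N$ shows that $Q_nM^\infty=Q_nM$. By descending induction on the degree, homogeneous lifts of a basis of $Q_1M$ generate $M^\infty$ over $U^-$.

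b) A flag in $M^0$ gives a finite filtration of $M$ whose quotients are highest weight modules. By (3), each of them is a sum of finite-dimensional components with bounded degrees. The same then holds for $M$, and each component meets $M_{(n)}$ trivially for large $n$.

c) A given eigenvalue $\xi$ of $T$ arises in a) only from monomials with a bounded number of factors $F_0$. By local finiteness, these monomials applied to the generators span a finite-dimensional space. So only finitely many degrees $(\mu,\xi)$ occur. The generalized $\xi$-eigenspace of $M^\infty$ is thus finite-dimensional, and it is $\bar U$-stable. The proposition is proved.

**3.1.4 Definition** ([KS], 3.3.17). *For $V\in\mathcal O$ and $X\in\mathcal D$ put $V\dot\otimes X=(V\otimes X)^\infty$.*

By Proposition 3.1.3 this operation preserves $\mathcal O$ and $\mathcal O^0$, and $V\dot\otimes\mathbb C=V$.

**3.1.5 Lemma.** *Any $V\in\mathcal O$ has a finite filtration whose quotients are quotients of the modules $\mathbf V_\lambda$, where $\lambda$ runs over the weights of $Q_1V$ with their multiplicities.*

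*Proof.* Lift a basis of $Q_1V$ to homogeneous vectors $v_1,v_2,\dots$, listing higher degrees first. They generate $V$ over $U^-$. Comparing degrees gives $E_iv_k\in\sum_{j<k}U^-v_j$. The submodules $\sum_{j\le k}U^-v_j$ form the required filtration.

**3.1.6 Lemma.** *For $a\in\mathbb C^*$ there is an isomorphism $V\simeq V(a)$, functorial in $V\in\mathcal O$. Consequently $V\dot\otimes X(a)\simeq V\dot\otimes X$, functorially in $V$.*

*Proof.* Since $p$ has infinite order, we can choose logarithms on $\mathbb C^*$ so that $\log(p\xi)=\log p+\log\xi$. Put $\sigma=\log a/\log p$. On the generalized $\xi$-eigenspace define $T^\sigma=e^{\sigma\log\xi}(T/\xi)^\sigma$ by the binomial series. By (3), $T^\sigma$ is an isomorphism $V\to V(a)$. For the last assertion use $V\otimes X(a)\simeq(V\otimes X)(a)$ and $M(a)^\infty=M^\infty(a)$.

### 3.2 Coinvariants

**3.2.1** Let $M=V\otimes X$ and $N=Y\otimes W$, where $V\in\mathcal O$, $X,Y\in\mathcal D$ and $W\in\mathcal O^-$. Let $\langle M,N\rangle$ be the quotient of $M\otimes N\otimes A$ by the relations

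$$K_im\otimes n=m\otimes K_i^{-1}n,\qquad t^{\delta_{i0}}E_im\otimes n=m\otimes S(E_i)n,\qquad F_im\otimes n=t^{\delta_{i0}}m\otimes S(F_i)n.\tag{4}$$

Its fibre at $a\neq0$ is $\langle M(a)\otimes N\rangle$. Write $W=U^+W^0$, with $W^0$ finite-dimensional and stable under $U^0U^-$.

**Lemma.** *The $A$-module $\langle M,N\rangle$ is generated by the vectors of weight zero in $V^0\otimes X\otimes Y\otimes W^0$.*

*Proof.* Let $V^j$ be spanned by the monomials of length $\le j$ in the $F_i$ applied to $V^0$. Define $W^k$ similarly with the $E_i$. The space $M^j=V^j\otimes X$ is $U^+$-stable and equals $M^{j-1}+\sum F_iM^{j-1}$. The space $N^k=Y\otimes W^k$ is $U^-$-stable and equals $N^{k-1}+\sum S(E_i)N^{k-1}$. So (4) lets us lower $j$ and $k$ to zero, and its first relation kills the nonzero weights.

**3.2.2 Proposition.** *There are functorial isomorphisms*

a) $\langle M\otimes W\rangle\simeq\langle M^\infty\otimes W\rangle$;

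b) $\langle M,N\rangle\otimes_A\mathbb C[[t]]\simeq\langle M^\infty,N\rangle\otimes_A\mathbb C[[t]]$.

*Proof.* We begin with b). Fix $j,k$. For large $n$, a monomial of length $n$ in the $F_i$ with fewer than $j$ factors $F_0$ kills the finite-dimensional space $N^k$, for weight reasons. By (4), $M_{(n)}\otimes N^k$ therefore vanishes in $\langle M,N\rangle/t^j$. The same is true for $M^\infty$.

Given $m\in M$ and $y\in N$, send $m\otimes y$ to $m'\otimes y$, where $m'\in M^\infty$ has the same image as $m$ in $Q_nM=Q_nM^\infty$ and $n$ is large. This respects (4), because $E_iM_{(n+1)}\subset M_{(n)}$. The same rule defines the inverse. We obtain compatible isomorphisms modulo all $t^j$, and both modules are finitely generated. This gives b).

Part a) is proved in the same way, since by (1) the space $M_{(n)}\otimes w$ vanishes in $\langle M\otimes W\rangle$ whenever $U^-_{\ge n}w=0$. The proposition is proved.

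**3.2.3 Proposition.** *The functor sending $V\in\mathcal O$ to the functor $W\mapsto\langle V\otimes W\rangle$ on $\mathcal O^-$ is fully faithful.*

*Proof.* Let $W_{\lambda,n}\in\mathcal O^-$ be the universal module generated by a vector $w$ of weight $-\lambda$ with $U^-_{\ge n}w=0$. By (1), for any module $M$ of level $c$,

$$\langle M\otimes W_{\lambda,n}\rangle=(Q_nM)_\lambda.\tag{5}$$

The vectors $w$, $S(E_i)w$ and $S(F_i)w$ are killed by $U^-_{\ge n+1}$, so they define morphisms $W_{\lambda',n+1}\to W_{\lambda,n}$ for suitable $\lambda'$. Under (5) these induce the projection and the maps $E_i,F_i:Q_{n+1}M\to Q_nM$.

A morphism of functors thus gives compatible maps $Q_nV\to Q_nV'$ commuting with the generators, and hence with $T$. By 3.1.3 b) these come from a unique morphism $V\to V'$. It induces the given morphism of functors, because every $W$ is a quotient of a finite sum of modules $W_{\lambda,n}$. The proposition is proved.

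**3.2.4 Lemma.** *There is a functorial isomorphism $\langle V\otimes X(p)\otimes Y\otimes W\rangle\simeq\langle V\otimes Y\otimes X\otimes W\rangle$.*

*Proof.* By (1) and the formulas for $S^2$, the map $x\otimes m\mapsto q^{-(2\rho,\mathrm{wt}\,x)}m\otimes x$ identifies $\langle X\otimes M\rangle$ with $\langle M\otimes X(q^{2g})\rangle$. Using this, (2) and the equality $pcq^{2g}=c^{-1}$, we get

$$\langle V\otimes X(p)\otimes Y\otimes W\rangle\simeq\langle X(pc)\otimes V\otimes Y\otimes W\rangle\simeq\langle V\otimes Y\otimes W\otimes X(c^{-1})\rangle\simeq\langle V\otimes Y\otimes X\otimes W\rangle .$$

### 3.3 The quasi-associativity isomorphism

**3.3.1 Theorem.** *Suppose that $\Sigma_{X,Y}$ is disjoint from at least one of the sets $\{p^n\mid n\ge0\}$ and $\{p^n\mid n<0\}$. Then there is an isomorphism $(V\dot\otimes X)\dot\otimes Y\simeq V\dot\otimes(X\otimes Y)$, functorial in $V\in\mathcal O$.*

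*Proof.* Consider the functors on $\mathcal O\times\mathcal O^-$

$$\mathcal F(V,W)=\langle V\otimes X,\,Y\otimes W\rangle,\qquad \mathcal F'(V,W)=\langle V\dot\otimes X,\,Y\otimes W\rangle .$$

Their values are finitely generated $A$-modules, and by 3.2.2 b) they are isomorphic over $\mathbb C((t))$. By 3.1.6 and 3.2.2 a), for every $a\ne0$,

$$\mathcal F|_a\simeq\langle (V\dot\otimes(X(a)\otimes Y))\otimes W\rangle,\qquad \mathcal F'|_a\simeq\langle((V\dot\otimes X)\dot\otimes Y)\otimes W\rangle .$$

Lemma 3.2.4 shows that

$$\mathcal F|_{pa}\simeq\mathcal F|_a\qquad\text{for } a\notin\Sigma_{X,Y}.\tag{6}$$

So $\mathcal F|_1\simeq\mathcal F|_{p^n}$ either for all $n\ge0$ or for all $n\le0$. Proposition 1.2.2 gives $\mathcal F|_1\simeq\mathcal F'|_1$, and Proposition 3.2.3 turns this into the required isomorphism. Theorem 3.3.1 is proved.

**3.3.2 Corollary.** *Let $X,Y\in\mathcal D$ be arbitrary. The conclusion of Theorem 3.3.1 holds for $(X(a),Y)$ for all but finitely many $a$. Moreover, $(V\dot\otimes X)\dot\otimes Y\simeq(V\dot\otimes Y)\dot\otimes X$ functorially in $V$.*

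*Proof.* The hypothesis fails only if $ap^m$ and $ap^{-n}$ both lie in the finite set $\Sigma_{X,Y}$, for some $m\ge0$ and $n>0$. These two points determine $m+n$, which leaves finitely many $a$.

For the second claim choose $a$ with $ap^{\mathbb Z}\cap\Sigma_{X,Y}=\emptyset$. The theorem applies to $(X(a),Y)$ and to $(Y,X(a))$, and $X(a)\otimes Y\simeq Y\otimes X(a)$. Now use 3.1.6.

## §4. Failure of associativity

### 4.1 Some finite-dimensional modules

**4.1.1** Fix a short simple root $\alpha=\alpha_i$ of $\mathfrak g$. Let $\varpi$ be the corresponding fundamental weight, and put $h=q-q^{-1}$.

Let $Y$ be a fundamental $U$-module of highest weight $\varpi$ ([CP], 12.2). Its weights $\varpi$ and $\varpi-\alpha$ have multiplicity one, and all other weights are $<\varpi-\alpha$. The Drinfeld generator $x^-_{i,1}$ does not kill the highest vector, and up to a Cartan factor it is an element $e\in U^+_{\delta-\alpha}$ ([Be], 3.1 and 4.6). We fix this $e$.

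**Definition.** *A module $X\in\mathcal D$ has type $k\ge1$ if the weights $k\varpi$ and $k\varpi-\alpha$ have multiplicity one, all other weights are $<k\varpi-\alpha$, and $ex_+=F_ix_+$ for a highest vector $x_+$. We write $x_-=F_ix_+$.*

If $ex_+$ is merely nonzero, the last condition is achieved by a shift $X\mapsto X(a)$. In particular we take $Y$ of type $1$, with vectors $y_\pm$.

**4.1.2** Let $X$ have type $r-1$, where $r\ge2$, and put $\mu=r\varpi$ and $\mu'=\mu-\alpha$. The element $\Delta e$ is $e\otimes1+K_{\delta-\alpha}\otimes e$ plus terms in which one factor contains a monomial of positive length in $\bar U^+$. Such terms kill a product of highest vectors. Omitting tensor signs, we find in $X(t)\otimes Y$

$$F_i(x_+y_+)=q^{-1}x_-y_++x_+y_-,\qquad e(x_+y_+)=t\,x_-y_++q^{1-r}x_+y_-,$$

and in $Y\otimes X(t)$

$$F_i(y_+x_+)=q^{1-r}y_-x_++y_+x_-,\qquad e(y_+x_+)=y_-x_++q^{-1}t\,y_+x_- .$$

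The determinants of these two pairs of vectors are $q^{-r}-t$ and $q^{-r}t-1$.

Let $R(t)$ be an isomorphism as in 2.2.2, normalized by $x_+y_+\mapsto y_+x_+$. It takes the first pair to the second, and this determines it in weight $\mu'$. In that weight, $R$ is regular of rank one at $t=q^r$, and $R^{-1}$ is regular of rank one at $t=q^{-r}$.

For $X=Y$ we obtain, in the basis $y_+y_-,\ y_-y_+$,

$$\mathrm{flip}\circ R(t)=\frac q{1-q^2t}\begin{pmatrix}1-t&-h\\-ht&1-t\end{pmatrix}.\tag{7}$$

**4.1.3 Lemma.** *The module $X(q^r)\otimes Y$ has a submodule $Z'$ with $Z'_\mu=0$ and $\dim Z'_{\mu'}=1$. The module $X(q^{-r})\otimes Y$ has a submodule $Z'$ with $\dim Z'_\mu=\dim Z'_{\mu'}=1$. Modules of every type $k\ge1$ exist.*

*Proof.* Let $\Lambda,\Lambda'$ be $X(t)\otimes Y$ and $Y\otimes X(t)$ over the local ring of the point $t=a$. For $a=q^r$ let $Z'$ be the image of $\Lambda\cap R^{-1}((t-a)\Lambda')$ in $\Lambda/(t-a)\Lambda$. For $a=q^{-r}$ take the image of $\Lambda\cap R^{-1}\Lambda'$. The dimensions follow from 4.1.2. In the second case $e(x_+y_+)\ne0$, so a shift of $Z'$ has type $r$. The last assertion follows by induction.

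### 4.2 The difference equation

**4.2.1** Keep $r,\mu,\mu'$ as above and put

$$\lambda=(r-1)\varpi,\qquad \eta=\mu'+\varpi,\qquad \zeta=q^{2r}.$$

Then $G(\mu')=\zeta^{-1}G(\mu)$. Let $W=W_{\eta,1}$, with generator $w$, and let $N=Y\otimes W$. For $M$ as in 3.2.1 put

$$\Phi(M)=\langle M,N\rangle\otimes_A\mathbb C[[t]] .$$

By (3) and (4) the rule

$$D(f(t)\,m\otimes n)=f(t/p)\,Tm\otimes n$$

defines an operator on $\Phi(M^\infty)=\Phi(M)$, functorial in $M$. On $\Phi(M)$ the expression $Tm\otimes n$ is a $t$-adically convergent series. The functor $\Phi$ is right exact.

Lemma 3.2.1 gives the following generators.

* $\Phi(\mathbf V_\nu)=0$ for $\nu<\mu'$. For $\nu=\mu$ or $\mu'$ it is generated by one vector $u$ with $Du=G(\nu)u$.
* $\Phi(\mathbf V_\nu\otimes Y)=0$ for $\nu<\lambda-\alpha$.
* $\Phi(\mathbf V_\lambda\otimes Y)$ is generated by $u_1=[y_+,y_-]$ and $u_2=[y_-,y_+]$. Here $[x,y]$ is the class of $(v\otimes x)\otimes(y\otimes w)$, and $v$ is the highest vector.

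**4.2.2 Lemma.** *Put $s=t/p$. There is $f\in1+s\mathbb C[[s]]$ such that*

$$Du_1=\frac{G(\mu)f(s)}{1-q^2s}\big((1-s)u_1-h\zeta^{-1}s\,u_2\big),\qquad Du_2=\frac{G(\mu)f(s)}{1-q^2s}\big(-h\,u_1+\zeta^{-1}(1-s)u_2\big).$$

*Proof.* For $b^\pm\in U^\pm_\nu$ we have

$$b^+(v\otimes x)=c^{\nu_0}q^{(\lambda,\nu)}v\otimes b^+x,\qquad b^-(y\otimes w)=c^{\nu_0}q^{(\eta,\nu)}b^-y\otimes w .$$

By (4) we also have

$$S(b^-)m\otimes n=t^{\nu_0}m\otimes S^2(b^-)n=t^{\nu_0}q^{2(\rho,\nu)+2g\nu_0}\,m\otimes b^-n .$$

Since $c^2q^{2g}t=s$, it follows that

$$D[x,y]=G(\lambda+\mathrm{wt}\,x)\sum s^{\nu_0}q^{(\lambda+\eta+2\rho,\nu)}[b^+x,b^-y].$$

On $(Y\otimes Y)_{2\varpi-\alpha}$ the operator $\sum s^{\nu_0}b^+\otimes b^-$ is a constant multiple of $\mathrm{flip}\circ\mathcal R(s)$. By 4.1.2 it is therefore proportional to the matrix (7) at $t=s$. Its diagonal entries equal $1$ at $s=0$. Only $\bar\nu=0,\pm\alpha$ contribute, and $(\lambda+\eta+2\rho,\alpha)=2r$. This gives the stated formulas.

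**4.2.3 Proposition.** *Suppose that $\zeta\in p^{\mathbb Z}$ and $q^2\notin p^{\mathbb Z}$, and that $u_1,u_2$ form a basis of $\Phi(\mathbf V_\lambda\otimes Y)$. Then the solutions of $D\psi=G(\mu)\psi$ over $\mathbb C((t))$ form a complex vector space of dimension at most one.*

*Proof.* As $p$ is not a root of unity, there is $\phi\in1+s\mathbb C[[s]]$ with $\phi(ps)=f(s)\phi(s)$. Write $\psi=\phi(t)(\psi_1(t)u_1+\psi_2(t)u_2)$. The equation becomes

$$(1-q^2s)\,\psi_1(ps)=(1-s)\psi_1(s)-h\psi_2(s),$$
$$(1-q^2s)\,\zeta\psi_2(ps)=-hs\,\psi_1(s)+(1-s)\psi_2(s).$$

Add $q$ times the second equation to the first and divide by $1-q^2s$:

$$\psi_1(ps)+q\zeta\psi_2(ps)=\psi_1(s)+q^{-1}\psi_2(s).$$

Let $\psi_1=\sum a_ks^k$ and $\psi_2=\sum b_ks^k$. This relation and the first equation give

$$(1-q^2\zeta p^k)\,b_k=-q(1-p^k)\,a_k,\qquad (1-q^2p^{k-1})\,a_{k-1}=-q(1-\zeta p^k)\,b_k .$$

The factors on the left never vanish. So for each $K$, all $a_k,b_k$ with $k\le K$ are fixed multiples of $a_K$. Two independent solutions would remain independent after truncation at some $K$, which is impossible. The proposition is proved.

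### 4.3 The counterexample

Let $\mathfrak P\subset U$ be the Hopf subalgebra generated by $\bar U$, $K_0^{\pm1}$ and $E_0$. Extend a $\bar U$-module $L$ with weights in $P$ to $\mathfrak P$, at level $c$ and with $E_0=0$, and put $\mathrm{Ind}\,L=U\otimes_{\mathfrak P}L$. The tensor identity for induced modules gives, for $X\in\mathcal D$,

$$\mathrm{Ind}\,L\otimes X\simeq U\otimes_{\mathfrak P}(L\otimes X)=U^-\otimes_{\bar U^-}(L\otimes X).\tag{8}$$

The module $V_\circ=\mathrm{Ind}\,\mathbb C\in\mathcal O^0$ is the vacuum module.

**4.3.1 Theorem.** *Let $1<\ell<\infty$, and let $r$ be a positive multiple of $\ell$, so that $q^{2r}=p^n$ with $n\neq0$. Let $X$ have type $r-1$. Put $a=q^r$ if $n>0$ and $a=q^{-r}$ if $n<0$. Then*

$$(V_\circ\dot\otimes X(a))\dot\otimes Y\ \not\simeq\ V_\circ\dot\otimes(X(a)\otimes Y).$$

We show that the equation $D\psi=G(\mu)\psi$ has two independent solutions for the right side, which 4.2.3 forbids for the left side.

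**4.3.2** We start with two observations. First, by (8) and 3.1.3, for any $Z\in\mathcal D$,

$$Q_1(V_\circ\dot\otimes Z)=Z\Big/\sum_{j\ne0}F_jZ .$$

The weights of this space are the highest weights of the simple $\bar U$-summands of $Z$.

Second, let $\Psi$ be one of the right exact functors $V\mapsto\Phi(V)$ or $V\mapsto\Phi(V\otimes Y)$. Suppose that $\nu$ has multiplicity one in $Q_1V$, and that $\Psi(\mathbf V_{\nu'})=0$ for all other weights $\nu'$ of $Q_1V$. Then Lemma 3.1.5 shows that $\Psi(V)$ is a quotient of $\Psi(\mathbf V_\nu)$, compatibly with $D$.

**4.3.3** Put $Z=X(a)\otimes Y$. By (5) and (8), the dimension of each fibre of $\langle V_\circ\otimes Z,N\rangle$ away from $0$ is the multiplicity of the simple $\bar U$-module of highest weight $\eta$ in $X\otimes Y\otimes Y$. In this product the top weight $\eta+\alpha$ occurs once and $\eta$ occurs three times. So $\Phi(V_\circ\otimes Z)$ has rank $2$.

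Let $Z'\subset Z$ be as in 4.1.3. Put $(\nu',\nu'')=(\mu',\mu)$ if $n>0$, and $(\nu',\nu'')=(\mu,\mu')$ if $n<0$. In both cases

$$G(\nu')=p^{-|n|}G(\nu'').$$

The $\bar U$-module $Z'$ has one summand of highest weight $\nu'$, and $Z/Z'$ has one of highest weight $\nu''$. All their other highest weights are $<\mu'$. By 4.2.1, 4.3.2 and right exactness, $\Phi(V_\circ\otimes Z)$ is generated by vectors $u',u''$ with

$$Du'=G(\nu')u',\qquad Du''=G(\nu'')u''+\varphi(t)u',\qquad\varphi\in\mathbb C[[t]].$$

They form a basis, because the rank is $2$.

Replacing $u''$ by $u''+\sum_{k\ge0}\gamma_kt^ku'$ adds $G(\nu'')(p^{-|n|-k}-1)\gamma_k$ to the $k$-th coefficient of $\varphi$. These factors are nonzero, so we may assume $\varphi=0$. Multiplying one basis vector by $t^{-n}$, we get two independent solutions of $D\psi=G(\mu)\psi$ over $\mathbb C((t))$.

**4.3.4** Suppose that the two modules in the theorem are isomorphic. Then

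$$\Phi(V_\circ\otimes Z)\simeq\Phi((V_\circ\dot\otimes X(a))\otimes Y),$$

compatibly with $D$. The $\bar U$-module $X$ has highest weight $\lambda$ once, and its other highest weights are $<\lambda-\alpha$. By 4.2.1 and 4.3.2, the right side is a quotient of $\Phi(\mathbf V_\lambda\otimes Y)$.

The latter module has two generators and the quotient is free of rank $2$. So the quotient map is an isomorphism, and $u_1,u_2$ is a basis. Proposition 4.2.3 now contradicts 4.3.3. Theorem 4.3.1 is proved.

**4.3.5 Remark.** The hypothesis of Theorem 3.3.1 is sharp in the following case. Let $\mathfrak g=\mathfrak{sl}_2$ and $\ell\ne1$, and let $X$ be the $r$-dimensional evaluation module of type $r-1$. Both $\bar U$-summands of $X\otimes Y$ contain the weight $\mu'$, so 4.1.2 gives $\Sigma_{X,Y}\subset\{q^r,q^{-r}\}$.

If the hypothesis fails for $(X(b),Y)$, then $q^{2r}\in p^{\mathbb Z}$, and (6) connects $b$ with the point $a$ of Theorem 4.3.1. So for these pairs the hypothesis is necessary as well as sufficient.

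## §5. The associativity constraint

### 5.1 Parabolic induction

**5.1.1** Let $\bar{\mathcal O}$ be the category of finitely generated, locally $\bar U^+$-finite $\bar U$-modules with weights in $P$. Let $\bar{\mathcal O}^0$ be its subcategory of finite-dimensional modules. Both are module categories over $\mathcal D$ under the ordinary tensor product. The functor $\mathrm{Ind}$ maps them to $\mathcal O$ and $\mathcal O^0$ respectively, and

$$\mathrm{Ind}\,L=\bigoplus_{k\ge0}U^-[k]\otimes_{\bar U^-}L .$$

**Proposition.** *Let $(\bar{\mathcal C},\mathcal C)$ be $(\bar{\mathcal O},\mathcal O)$ or $(\bar{\mathcal O}^0,\mathcal O^0)$. If $\mathrm{Ind}:\bar{\mathcal C}\to\mathcal C$ is an equivalence, then $\dot\otimes$ makes $\mathcal C$ a module category over $\mathcal D$.*

*Proof.* For $M\in\mathcal E$ consider the $\bar U$-module $\Gamma M=M/U^-[1]M$. It is finitely generated over $\bar U^-$. So each of its weight spaces coincides with that of $Q_nM/U^-[1]Q_nM$ for large $n$. By 3.1.3 a) this gives a functorial isomorphism of $\bar U$-modules $\Gamma M^\infty\simeq\Gamma M$.

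Together with (8) it yields

$$\Gamma(\mathrm{Ind}\,L\dot\otimes X)\simeq L\otimes X,$$

functorially in $L$ and $X$. Since $\Gamma\circ\mathrm{Ind}=\mathrm{id}$, the functor $\Gamma$ is quasi-inverse to $\mathrm{Ind}$. Thus this equivalence carries $\dot\otimes$ to $\otimes$. Transporting the constraints of $\bar{\mathcal C}$ gives functorial isomorphisms $(*)$ satisfying the pentagon and unit axioms. The proposition is proved.

**5.1.2 Proposition.** *If $\ell=\infty$, then $\mathrm{Ind}$ gives equivalences $\bar{\mathcal O}\simeq\mathcal O$ and $\bar{\mathcal O}^0\simeq\mathcal O^0$.*

*Proof.* The sets $q^{\mathbb Q}p^{-k}$ are pairwise disjoint. By 3.1.5, any $V\in\mathcal O$ decomposes as $\bigoplus_{k\ge0}V[k]$, where the eigenvalues of $T$ on $V[k]$ lie in $q^{\mathbb Q}p^{-k}$. Morphisms and $\bar U$ preserve this grading, $F_0$ raises it, and $E_0$ lowers it.

The space $V[0]$ is killed by $E_0$ and contains homogeneous lifts of a basis of $Q_1V$. Hence it generates $V$ and belongs to $\bar{\mathcal O}$.

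For $L\in\bar{\mathcal O}$ we have $(\mathrm{Ind}\,L)[0]=L$, since $L$ is filtered by highest weight modules. So $\mathrm{Ind}$ is fully faithful.

For any $V$ the map $\mathrm{Ind}\,V[0]\to V$ is surjective, and it is bijective on the parts with $k=0$. If its kernel were nonzero, it would contain a nonzero weight vector killed by all $E_i$. The operator $T$ acts on such a vector by an element of $q^{\mathbb Q}$, so it would have $k=0$, a contradiction.

Finally, if $V\in\mathcal O^0$, then $V[0]$ is finite-dimensional. The proposition is proved.

### 5.2 The case $\ell=1$

**5.2.1** We use the quantum Kac–Kazhdan formula ([Jo], 4.1.16). Consider the Verma module whose highest weight is an arbitrary character $\chi$ of $U^0$. Up to a nonzero constant and a monomial in the $\chi(K_i)$, the determinant of its Shapovalov form in depth $\nu$ is

$$\prod_{\beta>0}\prod_{m\ge1}\Big(\chi(K_\beta)^2\,q^{2(\rho,\beta)+2g\beta_0-m(\beta,\beta)}-1\Big)^{\dim U^-_{\nu-m\beta}}.\tag{9}$$

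Here $\beta$ runs over the positive affine roots, with multiplicities. The same formula, restricted to the roots of $\mathfrak g$, holds for $\bar U$.

The formula is proved for indeterminate $q$. Its leading coefficient is the determinant of the Drinfeld pairing, up to a sign and a power of $q$. By [T] it therefore specializes to our $q$.

**5.2.2** Let $L_\lambda$ be the simple finite-dimensional $\bar U$-module of highest weight $\lambda$.

**Proposition.** *If $\ell=1$, every module $\mathrm{Ind}\,L_\lambda$ is simple.*

*Proof.* Fix $k\ge1$ and a homogeneous basis $\{u_a\}$ of $U^+[k]$ over $\bar U^+$. For the moment regard the level as a variable. For $x\in L\subset\mathrm{Ind}\,L$ we have $u_a\tau(u_b)x=s_{ab}x$, with $s_{ab}\in\bar U[c^{\pm1}]$ independent of $L$.

The matrix $(s_{ab})$ defines a weight-preserving endomorphism of $U^-[k]\otimes_{\bar U^-}L=\bigoplus_b\tau(u_b)\otimes L$. Let $d_{k,\mu}(L)\in\mathbb C[c^{\pm1}]$ be its determinant in weight $\mu$. It is multiplicative in short exact sequences in $\bar{\mathcal O}$.

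Let $L$ be a Verma module for $\bar U$ with variable highest weight. The Shapovalov form of $\mathrm{Ind}\,L$ satisfies $(\tau(u_a)x,\tau(u_b)y)=(x,s_{ab}y)$. So its determinant is $d_{k,\mu}(L)$ times a product of Shapovalov determinants of $L$. That product accounts exactly for the factors of (9) with $\beta_0=0$. Hence $d_{k,\mu}(L)$ is the product of the remaining factors, up to a unit, and this identity may be specialized to any highest weight $\lambda\in P$.

The factor of an imaginary root $j\delta$ is $p^{-j}-1$, which is nonzero at our level. The factor of a real root $\beta+j\delta$, where now $\beta$ is a root of $\mathfrak g$ and $j\ge1$, is

$$p^{-j}q^{2(\lambda+\rho,\beta)-m(\beta,\beta)}-1 .$$

It has only simple zeros as a function of $c$. Write $q^2=p^n$, and put $d_\beta=(\beta,\beta)/2$ and $m'=(\lambda+\rho,\beta^\vee)-m$. The factor vanishes at our level exactly when $j=nd_\beta m'$.

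Let $o(L)=\sum_{k,\mu}\mathrm{ord}\,d_{k,\mu}(L)\,z^ke^\mu$, with orders of vanishing taken at our level. Put $\mathrm{ch}=\sum_\nu\dim U^-_\nu\,z^{\nu_0}e^{-\bar\nu}$. For the Verma module $L$ of highest weight $\lambda$ we have found

$$o(L)=\mathrm{ch}\cdot\sum z^{nd_\beta mm'}e^{\lambda-m\beta}.$$

The sum is over the triples $(\beta,m,m')$ with $m+m'=(\lambda+\rho,\beta^\vee)$, $m>0$ and $nm'>0$.

The function $o$ is additive. So Weyl's character formula gives

$$o(L_\lambda)=\mathrm{ch}\cdot\sum z^{nd_\beta mm'}\,\mathsf a(\lambda-m\beta),\qquad \mathsf a(\nu)=\sum_w\mathrm{sgn}(w)\,e^{w(\nu+\rho)-\rho},$$

with the sum over the same triples. Reflection in $\beta$ shows that $\mathsf a(\lambda-m\beta)=-\mathsf a(\lambda-m'\beta)$.

For $n>0$ consider the involution $(\beta,m,m')\mapsto(\beta,m',m)$, and for $n<0$ the involution $(\beta,m,m')\mapsto(-\beta,-m',-m)$. It preserves the set of triples and changes the sign of each term. Therefore $o(L_\lambda)=0$.

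Thus no nonzero vector of $U^-[k]\otimes_{\bar U^-}L_\lambda$ is killed by $U^+[k]$. These spaces are the eigenspaces of $T$, so any submodule is graded by $k$. A nonzero submodule then meets $L_\lambda$, and is the whole module. The proposition is proved.

**5.2.3 Corollary.** *If $\ell=1$, the category $\mathcal O^0$ is semisimple.*

*Proof.* A highest weight module in $\mathcal O^0$ is a quotient of some $\mathrm{Ind}\,L_\lambda$. By 3.1.5 and 5.2.2 it suffices to split an extension in $\mathcal O^0$

$$0\to\mathrm{Ind}\,L_\mu\to V\to\mathrm{Ind}\,L_\lambda\to0 .$$

Suppose that $G(\lambda)\ne p^{-k}G(\mu)$ for all $k>0$. Then $pG(\lambda)$ is not an eigenvalue of $T$ on $V$. So $E_0$ kills the generalized eigenspace of $G(\lambda)$. This eigenspace is a semisimple $\bar U$-module, and a lift of $L_\lambda$ to it gives a splitting.

Otherwise the same condition holds with $\lambda$ and $\mu$ interchanged. Take the direct sum of the duals of the homogeneous components, with $U$ acting through $\tau$. This duality fixes the simple modules and reverses the extension, so the first case applies. The corollary is proved.

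### 5.3 The main theorem

**5.3.1 Theorem.** *Let $q$ and $p$ not be roots of unity, and let $\ell$ be the order of $q^2$ in $\mathbb C^*/p^{\mathbb Z}$. The following conditions are equivalent.*

i) *There are isomorphisms $(V\dot\otimes X)\dot\otimes Y\simeq V\dot\otimes(X\otimes Y)$, functorial in $V\in\mathcal O^0$ and $X,Y\in\mathcal D$, which make $\mathcal O^0$ a module category over $\mathcal D$.*

ii) *The modules $(V\dot\otimes X)\dot\otimes Y$ and $V\dot\otimes(X\otimes Y)$ are isomorphic for all $V\in\mathcal O^0$ and $X,Y\in\mathcal D$.*

iii) *The category $\mathcal O^0$ is semisimple.*

iv) *$\ell=1$ or $\ell=\infty$.*

*If $\ell=\infty$, then* i) *holds with $\mathcal O$ in place of $\mathcal O^0$.*

*Proof.* Clearly i) implies ii). Theorem 4.3.1 shows that ii) implies iv). Proposition 5.1.2 and Corollary 5.2.3 show that iv) implies iii).

Assume iii). The modules $\mathrm{Ind}\,L_\lambda$ are highest weight modules, hence indecomposable, hence simple. They are pairwise non-isomorphic, and by 3.1.5 they exhaust the simple objects. So $\mathrm{Ind}:\bar{\mathcal O}^0\to\mathcal O^0$ is an equivalence, and Proposition 5.1.1 gives i).

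The last assertion follows from Propositions 5.1.1 and 5.1.2. Theorem 5.3.1 is proved.
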